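\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\FSE}{\mathrm{FSE}}
\newcommand{\Fumi}{\mathrm{Fumi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{Finite size energy and orthogonality exponent\\ of one-dimensional free Fermi gases}
\author{Claude}
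\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the ground states of non-interacting fermions on $[-L,L]$ with and without an integrable
potential $V$ as $L\to\infty$ at fixed density. We expand the energy difference to order $1/L$, for all
boundary conditions, under a condition on $|V|$ that cannot be weakened. It is enough that $xV\in L^1(\R)$.
We then prove that the squared overlap of the ground states is $L^{-\gamma+o(1)}$ with
$\gamma=\frac12\xi^2+\frac1{2\pi^2}\arccos^2|t|$, where $\xi$ is the spectral shift and $t$ the transmission
coefficient at the Fermi energy. This holds for every $V\in L^1(\R)$ and all separated boundary conditions,
and for coupled ones under a non-degeneracy condition. The two results decide Affleck's relation between
the finite size energy and $\gamma$: it is true for closed shells on a ring and false in general.
\end{abstract}

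\tableofcontents

\section{Introduction}

In 1967 Anderson \cite{And1,And2} predicted that the ground states of a free Fermi gas with and without a
localized potential have a squared overlap that decays like a power $L^{-\gamma}$ of the system size. This is
the orthogonality catastrophe (AOC). Affleck and Ludwig \cite{Aff,AL} later argued from conformal invariance
that the same number $\gamma$ is the coefficient of the $1/L$-term in the difference of the ground-state
energies. Otte and Spitzer \cite{OS} computed this coefficient on the line for all boundary conditions. They
left Affleck's relation open because the exponent was not known. We prove their theorem under an optimal
hypothesis, determine the exponent, and decide the relation.

Let $V\in L^1(\R)$ be real. On $\Lambda_L\coloneqq[-L,L]$ consider $H_L\coloneqq-d^2/dx^2$ and the form sum
$H_{V,L}\coloneqq H_L+V$ with the self-adjoint boundary conditions
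\begin{equation}\label{bc}
 A\binom{\varphi(L)}{\varphi(-L)}=B\binom{-\varphi'(L)}{\varphi'(-L)},\qquad
 AB^*=BA^*,\quad \operatorname{rank}(A\mid B)=2 .
\end{equation}
The matrices $A,B$ are fixed, and $U(k)\coloneqq(iA-kB)^{-1}(iA+kB)$. The eigenvalues of the two operators are
$\lambda_1\le\lambda_2\le\dots$ and $\mu_1\le\mu_2\le\dots$, with orthonormal eigenfunctions $\varphi_j$ and
$\psi_j$. The $N$-particle ground states are the normalized Slater determinants $\Phi_{N,L}$ and $\Psi_{N,L}$
of the first $N$ eigenfunctions. We fix a Fermi energy $\nu=\kappa^2$, $\kappa>0$. We write $S$, $t$ and $\xi$ for
the scattering matrix, the transmission coefficient and the spectral shift function of $V$ on the whole line
(Appendix~\ref{app}). Without an argument they are taken at the Fermi energy.

For an entire function $f$ that is real on $\R$, the energy difference is decomposed in \cite{OS} as
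\begin{equation}\label{decomp}
 \E_L(\nu)\coloneqq\sum_{\mu_j\le\nu}f(\mu_j)-\sum_{\lambda_j\le\nu}f(\lambda_j)
 =-f(\nu)\xi_L(\nu)+\E_L^{\Fumi}(\nu)+\E_L^{\FSE}(\nu).
\end{equation}
Here $\xi_L(\nu)\coloneqq\#\{j\mid\lambda_j\le\nu\}-\#\{j\mid\mu_j\le\nu\}$. The Fumi term $\E_L^{\Fumi}(\nu)$ is the
integral over $(-\infty,\nu]$ of $f'$ times the spectral shift function of $V1_{\Lambda_L}$ on the line. The
remainder is the finite size energy. With the Pauli matrix $\sigma_x$ put
\[
 \E^{\FSE}(\nu;L)\coloneqq\frac{\kappa f'(\nu)}{4\pi}
 \tr\big[\arccos^2\re(e^{2i\kappa L}S\sigma_xU(\kappa)^*)-\arccos^2\re(e^{2i\kappa L}\sigma_xU(\kappa)^*)\big].
\]
Theorem 1.2 of \cite{OS} says that $L\E_L^{\FSE}(\nu)-\E^{\FSE}(\nu;L)\to0$ if also $x^3V\in L^1(\R)$. We show
that the relevant quantity is not a moment of $V$ but
\begin{equation}\label{beta}
 \beta_L\coloneqq L\int_{L/2\le|x|\le L}\frac{|V(x)|}{1+L-|x|}\,dx .
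\end{equation}

\begin{theorem}\label{thmE}
Let $V\in L^1(\R)$. The following hold as $L\to\infty$, the first two locally uniformly in $\nu>0$.
\begin{enumerate}
\item With the boundary term $\mathcal B_L=O(\beta_L)$ from \eqref{BL}, which is linear in $V$,
\[
 L\E_L^{\FSE}(\nu)=\E^{\FSE}(\nu;L)+\mathcal B_L+o(1+\beta_L).
\]
\item If $\beta_L\to0$, then
\[
 \E_L(\nu)+f(\nu)\xi_L(\nu)=\int_{-\infty}^\nu f'(\lambda)\xi(\lambda)\,d\lambda
 -\frac1\pi\int_0^\kappa f'(k^2)\,dk\int_{|x|>L}V(x)\,dx+\frac{\E^{\FSE}(\nu;L)}L+o\Big(\frac1L\Big).
\]
\item Take Dirichlet boundary conditions and $f(z)=z$. If $\beta_L\not\to0$, there is a real potential $\tilde V$
with $|\tilde V|\le|V|$ for which $L\E_L^{\FSE}(\nu)-\E^{\FSE}(\nu;L)\not\to0$.
\end{enumerate}
\end{theorem}

If $xV\in L^1(\R)$, then $\beta_L\to0$ and the term with $\int_{|x|>L}V$ is $o(1/L)$. No lower moment suffices, as
part 3 shows for $V=\sum_n2^{-n}1_{[2^n-1,2^n]}$. The condition $\beta_L\to0$ also admits all tails of size
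$|x|^{-1}(\ln|x|)^{-1-\eps}$.

For the overlap we let $N,L\to\infty$ with $N/(2L)\to\kappa/\pi$. We measure the reflection and the two gaps at the
Fermi level by
\[
 \vartheta\coloneqq\frac{\arccos|t|}{2\pi}<\frac14,\qquad
 a_0\coloneqq\frac12-\frac L{2\pi}\big(\sqrt{\lambda_{N+1}}-\sqrt{\lambda_N}\big),\qquad
 a_V\coloneqq\frac12-\frac L{2\pi}\big(\sqrt{\mu_{N+1}}-\sqrt{\mu_N}\big).
\]

\begin{theorem}\label{thmO}
Let $V\in L^1(\R)$ and $N,L\to\infty$ with $N/(2L)\to\kappa/\pi$. Assume that
\begin{equation}\label{gap}
 \limsup\,(a_0+a_V+\vartheta)<1 .
\end{equation}
Then both ground states are non-degenerate for large $L$, and
\[
 |(\Phi_{N,L},\Psi_{N,L})|^2=L^{-\gamma+o(1)},\qquad \gamma\coloneqq\tfrac12\xi^2+2\vartheta^2 .
\]
Condition \eqref{gap} holds for every $V$ if $\limsup a_0\le\frac14$. This covers all separated boundary conditions
with arbitrary $N$, periodic ones with $N$ odd, and antiperiodic ones with $N$ even.
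\end{theorem}

The left-hand side of \eqref{gap} never exceeds $1$, and Lemma~\ref{lemGeo} describes the exceptional case of
equality. Some condition is needed: for periodic boundary conditions and even $N$ the free ground state is
degenerate and can be chosen orthogonal to $\Psi_{N,L}$.

\begin{corollary}\label{corA}
Let $V\in L^1(\R)$ with $\beta_L\to0$, let $N/(2L)\to\kappa/\pi$, and put
$\kappa_L\coloneqq\frac12(\sqrt{\lambda_N}+\sqrt{\lambda_{N+1}})$. Then
\[
 \sum_{j=1}^N(\mu_j-\lambda_j)=\int_{-\infty}^{\kappa_L^2}\xi(\lambda)\,d\lambda-\frac{\kappa_L}\pi\int_{|x|>L}V(x)\,dx
 +\frac{\pi\kappa}L\big[\gamma+2(a_V^2-a_0^2-\vartheta^2)\big]+o\Big(\frac1L\Big).
\]
Affleck's relation, the statement that the bracket tends to $\gamma$, holds for every such $V$ if $a_0\to0$. This is
the case for periodic boundary conditions with $N$ odd and antiperiodic ones with $N$ even. If $a_0$ has a limit in
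$(0,\frac12)$, as it does for all separated boundary conditions, the relation fails for some
$V\in C_c^\infty(\R)$ that satisfies \eqref{gap}.
\end{corollary}

The $1/L$-term was first derived rigorously by Gebert \cite{Geb1}, on the half-line with Dirichlet conditions,
$V\ge0$ and $(1+x^2)V\in L^1$. He found that it depends on where the Fermi energy is placed. The midpoint $\kappa_L$
is the choice under which it agrees with Anderson's exponent in his setting, cf.\ \cite{ZA}. At leading order, weak
convergence of $\xi_L$ to $\xi$ is known for all $V\in L^1$ \cite{GN,CINP}.

For the overlap, the best general result known to us is the upper bound of Gebert, K\"uttler, M\"uller and Otte
\cite{GKMO}, which improves \cite{GKM,KOS1}. It holds in any dimension for bounded, compactly supported $V\ge0$ and
almost every Fermi energy, with the exponent $\pi^{-2}\|\arcsin|(S-1)/2|\|_{\mathrm{HS}}^2$. They conjectured that
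this exponent is exact whenever the scattering phases are at most $\pi/2$ in modulus. A lower bound with a different
exponent is in \cite{KOS1}. Exact asymptotics were obtained for a point interaction \cite{Geb2} and for a magnetic
perturbation \cite{KOS2}. In our setting the phases are $\pi(-\frac\xi2\pm\vartheta)$, so the exponent of \cite{GKMO}
equals $\sum_\pm\dist(\frac\xi2\pm\vartheta,\Z)^2$, while $\gamma=\sum_\pm(\frac\xi2\pm\vartheta)^2$. Thus
Theorem~\ref{thmO} proves their conjecture on the line without background potential. It also shows that the true
exponent is strictly larger for larger phases, as Gebert \cite{Geb2} found for an attractive point interaction.
The form $\gamma=-(2\pi)^{-2}\tr\ln^2S$ was expected in physics \cite{And2,YY}.

Theorem~\ref{thmE} is proved in Section~\ref{secE}, starting from the factorization of the perturbation determinant
in \cite{OS}. For Theorem~\ref{thmO} we express the variation of the overlap through the Green function of a heat
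equation in which $V$ is switched on at time zero (Section~\ref{secR}). This Green function and its power-law form go
back to Nozi\`eres and De Dominicis \cite{ND}. The main work, in Section~\ref{secG}, is a weighted bound on it that is
uniform in $L$ and valid for phases of any size. We obtain it by rescaling, as is customary for elliptic problems with
conical ends, cf.\ \cite{LM}. A violation of the bound would have to occur at distances of order $1$, at intermediate
distances, or at distances of order $L$. Liouville's theorem excludes the second possibility. The third is excluded
by a subharmonicity argument akin to the stability of unitary local systems \cite{MS}. The first is excluded by the
classical fact that a fermionic ground state on an interval has a fixed sign on ordered configurations \cite{GK,KM}.

We do not determine the factor $L^{o(1)}$, and we do not treat higher dimensions.

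\section{Schr\"odinger operators}\label{secS}

In this section and in Sections~\ref{secR}--\ref{secO} the potential may depend on $L$, provided that it converges in
$L^1(\R)$. The scattering data without index then refer to the limit. A bound proved in this generality is uniform on
compact sets of potentials. Constants $C,c>0$ do not depend on $L$, and $L$ is large.

\subsection{Round-trip matrix $W_L(k)$}

The matrices $iA\pm kB$ are singular only at finitely many imaginary $k$, and $U(k)$ is unitary for real $k\neq0$
\cite[Lemmas 4.1, 4.2]{OS}. Let $t_L(k)$ and $S_L(k)$ be the scattering data of $V1_{\Lambda_L}$. In terms of the
outgoing and incoming amplitudes $o$ and $\iota$ from \eqref{oi}, the boundary condition \eqref{bc} reads
\begin{equation}\label{bcW}
 \iota(L)=W_L^0(k)\,o(L),\qquad W_L^0(k)\coloneqq-e^{2ikL}\sigma_xU(k)^{-1}.
\end{equation}
Solutions of the eigenvalue equation satisfy $o(L)=S_L(k)\iota(L)$. We put $W_L(k)\coloneqq S_L(k)W_L^0(k)$. Near
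$k=\kappa$ the function $\det(1-W_L(k))$ is a non-vanishing multiple of the characteristic determinant of $H_{V,L}$.
Its zeros there are therefore the $\sqrt{\mu_j}$, with multiplicity.

Fix $b$ so large that $-b^2$ lies below all spectra that occur and that $U^{\pm1}$, $t_L^{\pm1}$ and the functions
$m_\pm$ from Appendix~\ref{app} are uniformly bounded for $k$ in
\[
 \mathcal K\coloneqq\{\re k\ge\kappa/2,\ \im k\ge0\}\cup\{\im k\ge b\}.
\]
Let $\eta_L\coloneqq\int_{|x|\ge L/4}|V|$, which tends to zero, and
\[
 I_{1,2}(k)\coloneqq\int_{L/2}^Le^{2ik(L-x)}V(\pm x)\,dx,\qquad
 \mathcal V_L(s)\coloneqq\int_{L/2\le|x|\le L}e^{-2s(L-|x|)}|V(x)|\,dx\le\eta_L .
\]

\begin{lemma}\label{lemW}
\begin{enumerate}
\item If $\kappa_L\to\kappa$, then $S_L(\kappa_L+\eps/L)\to S$ locally uniformly in $\eps\in\C$.
\item For $k\in\mathcal K$ and $s=\im k$,
\[
 W_L(k)=-\frac1{2ik}\diag\big(I_1(k),I_2(k)\big)U(k)^{-1}+O\big(e^{-sL/2}+\eta_L\mathcal V_L(s)\big).
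\]
In particular, there is $K_0$ such that $\|W_L(k)\|\le\frac12$ for $s\ge K_0/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By \eqref{ampODE} the amplitudes solve a linear system on $\Lambda_L$ with coefficients $\pm V/(2ik)$ and
$\pm Ve^{\mp2ikx}/(2ik)$. For $k=\kappa_L+\eps/L$ these coefficients, extended by zero, converge in $L^1(\R)$ to those
for $k=\kappa$. Hence the transfer matrices converge, and so do the scattering matrices.

2. The diagonal entries of $e^{2ikL}S_L$ are $O(e^{-2sL})$. By \eqref{jost} the upper right entry is
\[
 \frac1{2ik}\int_{-L}^Le^{2ik(L-x)}V(x)\,t_Lm_-(x)\,dx .
\]
The part $x\le L/2$ is $O(e^{-sL})$. For $x\ge L/2$ the Lippmann--Schwinger equation gives
\[
 |t_Lm_-(x)-1|=\Big|\frac1{2k}\int_{-L}^Le^{2ik(x-y)_+}V(y)\,t_Lm_-(y)\,dy\Big|\le C(e^{-sL/2}+\eta_L).
\]
The lower left entry is treated by reflection.
\end{proof}

\subsection{Eigenvalues near the Fermi energy}

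Let $N/(2L)\to\kappa/\pi$ and let $\kappa_L$ be as in Corollary~\ref{corA}. Comparison with the Dirichlet eigenvalues,
which shifts the index by at most two, gives $\kappa_L\to\kappa$. All our assertions may be checked along
subsequences, so we assume that $W_L^0(\kappa_L)$ converges to a unitary matrix $W_0$. Recall from \eqref{Scirc} that
$S=e^{-i\pi\xi}S^\circ$ with $S^\circ=S^\circ(\rho)\in SU(2)$.

\begin{lemma}\label{lemEV}
The numbers $a_0$ and $a_V$ have limits in $[0,\frac12]$, which we denote by the same letters. The matrices $-W_0$ and
$-S^\circ W_0$ have the eigenvalues $e^{\pm2\pi ia_0}$ and $e^{\pm2\pi ia_V}$. For each $m\in\Z$,
\[
 L(\sqrt{\mu_{N+2m+1}}-\kappa_L)\to\pi\big(m+\tfrac12+\tfrac\xi2-a_V\big),\qquad
 L(\sqrt{\mu_{N+2m+2}}-\kappa_L)\to\pi\big(m+\tfrac12+\tfrac\xi2+a_V\big).
\]
The same holds for the $\lambda_j$ with $0,a_0$ in place of $\xi,a_V$.
\end{lemma}
\begin{proof}
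By Lemma~\ref{lemW} and Hurwitz's theorem, the set of points $L(\sqrt{\mu_j}-\kappa_L)$ converges locally, with
multiplicity, to the set of zeros of $\det(1-e^{2i\eps}SW_0)$. These zeros form two progressions of step $\pi$.

For $V=0$ the indices $N$ and $N+1$ give consecutive zeros that are symmetric about $0$. Write them as
$\pm\pi(\frac12-a_0)$ with $a_0\in[0,\frac12]$. Being consecutive, they represent both progressions. This proves the
assertions on $W_0$ and the $\lambda_j$.

It follows that $-S^\circ W_0\in SU(2)$. Define $a_V\in[0,\frac12]$ by its eigenvalues. The stated limits are then the
zeros in increasing order, and only their labelling remains to be checked. Consider $gV$ for $0\le g\le1$. The zeros
and the eigenvalues depend continuously on $g$, and the convergence is uniform in $g$. If $\eps$ is not a zero for
$g=g_0$, no $\sqrt{\mu_j}$ crosses $\kappa_L+\eps/L$ for $g$ near $g_0$ and large $L$. The labelling is thus locally
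constant in $g$, and it is correct for $g=0$.
\end{proof}

We call $V$ \emph{admissible} if the limits satisfy $a_0+a_V+\vartheta<1$.

\begin{lemma}\label{lemGeo}
\begin{enumerate}
\item We have $|a_V-a_0|\le\vartheta$ and $a_0+a_V+\vartheta\le1$. The latter is an equality if and only if
$W_0^{-1}=S^\circ(\rho')$ for some $\rho'$ on the segment $[0,\rho]$.
\item If $V$ is admissible, then $a_0,a_V<\frac12$. If $a_0\le\frac14$, every $V$ is admissible.
\item An admissible $V$ is joined to $0$ by a piecewise $C^1$ path of admissible potentials in $L^1(\R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. On the unit sphere $SU(2)$ the triangle with vertices $1$, $S^\circ$, $W_0^{-1}$ has the side lengths
$2\pi\vartheta$, $\pi-2\pi a_0$ and $\pi-2\pi a_V$. The shortest geodesic from $1$ to $S^\circ$ consists of the
$S^\circ(\rho')$ with $\rho'\in[0,\rho]$. Now use the triangle inequality.

2. If $a_0$ or $a_V$ equals $\frac12$, then $W_0^{-1}$ is an endpoint of that geodesic. If $a_0\le\frac14$, then
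$a_0+a_V+\vartheta\le2a_0+2\vartheta<1$.

3. Admissibility is an open condition on $\rho$. The inadmissible $\rho$, if there are any, lie on one ray from the
origin and outside a disc $|\rho|<\eps$. Translating a potential by $y$ multiplies $\rho$ by $e^{-2i\kappa y}$. Join $V$
by a short segment to some $\tilde V\in C_c^\infty(\R)$ whose $\rho$ is zero or off the ray. The set of $g\in[0,1]$
with $|\rho(g\tilde V)|\ge\eps$ is covered by finitely many disjoint closed intervals on which $\rho(g\tilde V)\ne0$.
Hence there is a smooth function $y(g)$ with $y(1)=0$ such that $e^{-2i\kappa y(g)}\rho(g\tilde V)$ avoids the ray on
these intervals. The path $g\mapsto g\tilde V(\cdot-y(g))$ is admissible.
\end{proof}

For separated boundary conditions $U$ is diagonal, so $\tr W_0=0$ and $a_0=\frac14$. For periodic conditions with $N$
odd and antiperiodic ones with $N$ even, $a_0=0$. This proves the last part of Theorem~\ref{thmO}.

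\section{Asymptotics of the energy difference $\E_L(\nu)$}\label{secE}

Summation by parts gives $\E_L(\nu)+f(\nu)\xi_L(\nu)=\int_{-\infty}^\nu f'\xi_L$. We use the factorization of the
perturbation determinant from \cite[Lemma 3.12]{OS},
\[
 \exp\int_\R\frac{\xi_L(\lambda)}{\lambda-k^2}\,d\lambda=\frac1{t_L(k)}\,\frac{\det(1-W_L(k))}{\det(1-W_L^0(k))}.
\]
It is stated there for bounded $V$, and both sides are continuous in $V\in L^1$. Let $\Gamma$ be the polygon from
$\kappa$ through $\kappa+ib$ to $ib$. By Fubini's theorem and Cauchy's formula,
\begin{equation}\label{contour}
 \int_{-\infty}^\nu f'\xi=-\frac2\pi\im\int_\Gamma kf'(k^2)\int_\R\frac{\xi(\lambda)}{\lambda-k^2}\,d\lambda\,dk ,
\end{equation}
and likewise for $\xi_L$. With \eqref{tssf} this gives
\begin{equation}\label{FSEint}
 \E_L^{\FSE}(\nu)=-\frac2\pi\im\int_\Gamma kf'(k^2)\big[\ln\det(1-W_L(k))-\ln\det(1-W_L^0(k))\big]\,dk ,
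\end{equation}
where the logarithms are continued from the value $0$ at $k=i\infty$. The boundary term is
\begin{equation}\label{BL}
 \mathcal B_L\coloneqq\frac L\pi\re\int_\Gamma f'(k^2)\sum_{j=1}^2\big(U(k)^{-1}\big)_{jj}I_j(k)\,dk .
\end{equation}
It is $O(\beta_L)$ because $\int_\Gamma e^{-2u\im k}|dk|\le C/(1+u)$ for $u\ge0$, whence
$L\int_\Gamma\mathcal V_L(\im k)|dk|\le C\beta_L$.

\subsection{Finite size energy}

\begin{proof}[Proof of Theorem~\ref{thmE}, part 1]
Pass to a subsequence along which $W_L^0(\kappa)$ converges to some $W_0$. The argument allows $\kappa$ to be replaced
by a convergent sequence, which gives the local uniformity. Fix a large $K$ and split $\Gamma$ at $s=\im k=K/L$.

(a) For $s\ge K/L$ we have $\ln\det(1-W_L)=-\tr W_L+O(\|W_L\|^2)$. By Lemma~\ref{lemW} the bracket in \eqref{FSEint} equals
\[
 \frac1{2ik}\sum_j\big(U(k)^{-1}\big)_{jj}I_j(k)+O\big(e^{-sL/2}+\eta_L\mathcal V_L(s)\big).
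\]
The integral of the first term over the omitted part $s\le K/L$ is $O(K\eta_L/L)$. Hence the part $s\ge K/L$
contributes $\mathcal B_L+O(e^{-K/2}+K\eta_L+\eta_L\beta_L)$ to $L\E_L^{\FSE}$.

(b) The functions $\eps\mapsto\det(1-W_L(\kappa+\eps/L))$ converge locally uniformly to $\det(1-e^{2i\eps}SW_0)$, and
their zeros in any fixed disc are real. Factoring out these zeros shows that the logarithms at $\eps=iy$, $0<y\le K$,
converge and are bounded by $C_K(1+|\ln y|)$. The same applies to $W_L^0$. So the contribution of $s\le K/L$ to
$L\E_L^{\FSE}$ tends to
\[
 -\frac{2\kappa f'(\nu)}\pi\int_0^K\ln\Big|\frac{\det(1-e^{-2y}SW_0)}{\det(1-e^{-2y}W_0)}\Big|\,dy .
\]
Let $K\to\infty$ and apply
\[
 -\int_0^\infty\ln|1+e^{i\theta-2y}|\,dy=\frac12\sum_{n\ge1}\frac{(-1)^n\cos n\theta}{n^2}=\frac{\theta^2}8-\frac{\pi^2}{24},
 \qquad|\theta|\le\pi,
\]
to the eigenvalues $e^{i\theta}$ of $-SW_0$ and $-W_0$. The result is the limit of $\E^{\FSE}(\nu;L)$.
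\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}, part 3]
Here $U=1$, and \eqref{BL} becomes
\[
 \mathcal B_L=L\int_{L/2\le|x|\le L}V(x)\,q(L-|x|)\,dx,\qquad q(y)\coloneqq-\frac{\sin2\kappa y}{2\pi y}.
\]
With $\delta\coloneqq\pi/(4\kappa)$ we have $|q(y)|+|q(y+\delta)|\ge c/(1+y)$ for $y\ge0$. Choose $L_n>\delta$ with
$L_{n+1}>4L_n$ and $\inf\beta_{L_n}>0$, and let $J_n\coloneqq\{L_n/2\le|x|\le L_n\}$. For one of the two values
$L_n'\in\{L_n,L_n+\delta\}$,
\[
 L_n\int_{J_n}|V(x)|\,|q(L_n'-|x|)|\,dx\ge\tfrac c2\beta_{L_n}.
\]
Put $\tilde V(x)\coloneqq|V(x)|\operatorname{sign}q(L_n'-|x|)$ on $J_n$, and $\tilde V\coloneqq0$ elsewhere. For $\tilde V$
and $L=L_n'$, the boundary term is at least $\frac c2\beta_{L_n}-o(1)$, and \eqref{beta} is at most $2\beta_{L_n}$.
Part 1 gives the claim.
\end{proof}

\subsection{Fumi term}

\begin{proof}[Proof of Theorem~\ref{thmE}, part 2]
Let $R_g$ be the resolvent kernel \eqref{Rline} of the potential $V1_{\Lambda_L}+gV1_{\R\setminus\Lambda_L}$. For
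$k\in\Gamma$ the resolvent identity gives
\[
 R_g(x,x)=\frac i{2k}+O\Big(\int|V(y)|e^{-2|x-y|\im k}\,dy\Big).
\]
By \eqref{tssf}, $\ln(1/t)-\ln(1/t_L)=\int_0^1\int_{|x|>L}V(x)R_g(x,x)\,dx\,dg$. Inserting this into \eqref{contour} yields
\[
 \int_{-\infty}^\nu f'\xi-\E_L^{\Fumi}(\nu)=\frac1\pi\int_0^\kappa f'(k^2)\,dk\int_{|x|>L}V
 +O\Big(\int_{|x|>L}\int_\R\frac{|V(x)V(y)|}{1+|x-y|}\,dy\,dx\Big).
\]
By symmetry the double integral is at most twice its part with $|y|\le|x|$. It is therefore bounded by
$2\int_{|x|>L}|V(x)|\,|x|^{-1}(\beta_{|x|}+2\|V\|_1)\,dx=o(1/L)$. Combine this with part 1.
\end{proof}

\subsection{Fixed particle number}

\begin{proof}[Proof of Corollary~\ref{corA}]
Let $f(z)=z$ and $\nu_L\coloneqq\kappa_L^2$. Since $\lambda_N\le\nu_L\le\lambda_{N+1}$,
\[
 \sum_{j\le N}(\mu_j-\lambda_j)=\int_{-\infty}^{\nu_L}\xi_L+\sum_{j\le N}(\mu_j-\nu_L)_++\sum_{j>N}(\nu_L-\mu_j)_+ .
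\]
Theorem~\ref{thmE} applies to the integral. Put $y_\pm\coloneqq\frac\xi2\pm a_V$. By Lemma~\ref{lemEV},
$\E^{\FSE}(\nu_L;L)$ tends to $\pi\kappa[\sum_\pm\dist(y_\pm,\Z)^2-2a_0^2]$, and $L$ times the last two sums tends to
$2\pi\kappa\sum_\pm\sum_{m\ge0}(|y_\pm|-m-\frac12)_+$. The identity
$\dist(y,\Z)^2+2\sum_{m\ge0}(|y|-m-\frac12)_+=y^2$ gives the total $\pi\kappa[\frac12\xi^2+2a_V^2-2a_0^2]$, as claimed.

Taking the trace of $-S^\circ W_0$, we find with $w\coloneqq-(W_0)_{21}$ that
\[
 \cos2\pi a_V=\cos2\pi a_0\cos2\pi\vartheta+\re(\rho w).
\]
If $a_0=0$, then $w=0$ and $a_V=\vartheta$. Now let $0<a_0<\frac12$. Take a small $V\in C_c^\infty(\R)$ with
$\int Ve^{2i\kappa x}dx\ne0$, so that $\vartheta$ is small and positive, and translate it so that $\re(\rho w)=0$. Then
\eqref{gap} holds by Lemma~\ref{lemGeo}, and
\[
 a_V^2-a_0^2=2\pi a_0\cot(2\pi a_0)\,\vartheta^2+O(\vartheta^4)<\vartheta^2 .\qedhere
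\]
\end{proof}

\section{Representation of the overlap}\label{secR}

From now on $V$ is admissible. Let $P$ and $\Pi$ be the projections onto the first $N$ eigenfunctions of $H_L$ and
$H_{V,L}$, and let $M_{lj}\coloneqq(\psi_l,\varphi_j)$ for $j,l\le N$. Then $|(\Phi_{N,L},\Psi_{N,L})|=|\det M|$. Put
\[
 \sqrt{\nu_-}\coloneqq\kappa_L,\qquad
 \sqrt{\nu_+}\coloneqq\tfrac12(\sqrt{\mu_N}+\sqrt{\mu_{N+1}})=\kappa_L+\frac{\pi\xi+o(1)}{2L},
\]
and $H_-\coloneqq H_L-\nu_-$, $H_+\coloneqq H_{V,L}-\nu_+$. By Lemmas~\ref{lemEV} and \ref{lemGeo} both operators have
a spectral gap of order $1/L$ around $0$. On functions $u(x,\tau)$ on $\Lambda_L\times\R$ we consider
\[
 D_\pm\coloneqq\partial_\tau+H_\pm,\qquad D\coloneqq\partial_\tau+1_{\tau<0}H_-+1_{\tau>0}H_+ .
\]
Let $\mathcal Q\subset H^1(\Lambda_L)$ be the common form domain of $H_\pm$. The three operators map
$\mathcal W\coloneqq L^2(\R;\mathcal Q)\cap H^1(\R;\mathcal Q^*)$ to $L^2(\R;\mathcal Q^*)$. The Fourier transform in
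$\tau$ shows that $D_\pm$ has a bounded inverse $G_\pm$.

For $j,l\le N$ let $\varphi_j(\tau)$ and $\psi_l(\tau)$ be the solutions of $Du=0$ and $D^*u=0$ that equal
$e^{-\tau(\lambda_j-\nu_-)}\varphi_j$ for $\tau\le0$ and $e^{\tau(\mu_l-\nu_+)}\psi_l$ for $\tau\ge0$, respectively. Then
$(\psi_l(\tau),\varphi_j(\tau))=M_{lj}$ for all $\tau$.

\begin{lemma}\label{lemRep}
\begin{enumerate}
\item $D$ is injective if and only if $\det M\ne0$. In that case it has a bounded inverse $G$. On the quadrant
$\pm\tau,\pm\tau'>0$ the difference $v_\pm\coloneqq G_\pm-G$ has a continuous kernel $v_\pm(x,\tau;x',\tau')$. It is
annihilated by $D_\pm$ in $(x,\tau)$, and its complex conjugate by $D_\pm^*$ in $(x',\tau')$.
\item Along a $C^1$ path $V_g$ in $L^1(\R)$ with $\mu_N<\mu_{N+1}$ and $\det M\neq0$,
\begin{equation}\label{deriv}
 \frac d{dg}\ln|\det M|^2=-2\re\int_{\Lambda_L}\dot V_g(x)\int_0^\infty v_+(x,\tau;x,\tau)\,d\tau\,dx .
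\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
1. A solution of $Du=0$ decays as $\tau\to-\infty$ if and only if $u(\cdot,0)\in\ran P$, and as $\tau\to\infty$ if and
only if $u(\cdot,0)\in\ker\Pi$. This gives the first claim. Let $\mathcal U$ be the propagator of $D$, and put
\[
 Q(\tau,\tau')\coloneqq\sum_{j,l\le N}(M^{-1})_{jl}\,(\psi_l(\tau'),\cdot)\,\varphi_j(\tau).
\]
The kernel $1_{\tau>\tau'}\mathcal U(\tau,\tau')-Q(\tau,\tau')$ has the right jump at $\tau=\tau'$ and decays
exponentially, so it is that of $G$. The same formula for $G_\pm$ gives
\begin{equation}\label{vpm}
 v_-=Q(\tau,\tau')-e^{-(\tau-\tau')H_-}P,\qquad v_+=e^{-\tau H_+}(1-\Pi)\,Q(0,0)\,e^{\tau'H_+}\Pi .
\end{equation}

2. Transport a basis of $\ran\Pi$ parallel along the path. At a given $g$, where we take it to be the eigenbasis,
$\dot\psi_l=-\sum_{n>N}(\psi_n,\dot V\psi_l)\psi_n/(\mu_n-\mu_l)$. Hence
\[
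 \tr M^{-1}\dot M=\sum_{l\le N}(\dot\psi_l,Q(0,0)\psi_l)
 =-\sum_{l\le N<n}\frac{(\psi_l,\dot V\psi_n)(\psi_n,Q(0,0)\psi_l)}{\mu_n-\mu_l}.
\]
Write the denominator as an integral over $\tau$ and compare with \eqref{vpm}. The sums converge absolutely, since for
fixed $L$ the $\psi_n$ are uniformly bounded and $\mu_n$ grows like $n^2$.
\end{proof}

\section{Green function $G$}\label{secG}

We use the norms
\[
 \|u\|_{p,2}\coloneqq\big\|\,x\mapsto\|u(x,\cdot)\|_{L^2(\R)}\big\|_{L^p(\Lambda_L)} .
\]
Multiplication by $V$ maps $L^{\infty,2}$ to $L^{1,2}$ with norm at most $\|V\|_1$. Moreover,
$\mathcal W\subset L^{\infty,2}$ and $L^{1,2}\subset L^2(\R;\mathcal Q^*)$. We also allow sources $\delta_y\otimes\phi$, with
$\|\delta_y\otimes\phi\|_{1,2}\coloneqq\|\phi\|_2$. All bounds extend to them by approximation.

Reversing time turns $D^*$ into an operator like $D$ with the two half-planes interchanged. The arguments below
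therefore apply to $D^*$ as well. The only change that requires a computation is given in Lemma~\ref{lemLiou}.

\subsection{Local estimates}

Let $d(x,y)\coloneqq\big||x|-|y|\big|$ and $\varsigma(\Omega)\coloneqq\min\{\Omega,\sqrt\Omega\}$. Let $\mathsf P_\Omega$
be the projection onto the time frequencies $|\omega|\ge\Omega$.

\begin{lemma}\label{lemStat}
For $\Omega\ge0$,
\begin{equation}\label{stat1}
 \|(\mathsf P_\Omega G_\pm h)(x,\cdot)\|_2\le C(1+\Omega)^{-1/2}\int e^{-c\varsigma(\Omega)d(x,y)}\|h(y,\cdot)\|_2\,dy .
\end{equation}
In particular,
\begin{equation}\label{stat2}
 \|\mathsf P_\Omega G_\pm h\|_{\infty,2}\le C\min\big\{(1+\Omega)^{-1/2}\|h\|_{1,2},\ \Omega^{-1/2}\|h\|_{2,2}\big\}.
\end{equation}
\end{lemma}
\begin{proof}
By Plancherel's theorem it suffices to bound the kernel of $(i\omega+H_+)^{-1}$ by
$C(1+|\omega|)^{-1/2}e^{-c\varsigma(|\omega|)d(x,y)}$. The case of $H_-$ is that of $V=0$. Taking adjoints, we may assume
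that $\nu_+-i\omega=k^2$ with $k\in\mathcal K$. Then $s=\im k\ge c\varsigma(|\omega|)$ and $|k|\ge c(1+|\omega|)^{1/2}$. Let
$R$ and $J_\pm$ belong to $V1_{\Lambda_L}$, see \eqref{Rline}. By \eqref{bcW} the kernel is
\[
 R(x,y)+t_L\big(J_+(x),J_-(x)\big)\,W_L^0(1-W_L)^{-1}\,e^{-ikL}\binom{R(L,y)}{R(-L,y)} .
\]
This is $O(|k|^{-1}e^{-sd(x,y)})$ provided that $(1-W_L(k))^{-1}$ is bounded. For $s\ge K_0/L$ that follows from
Lemma~\ref{lemW}. For $s\le K_0/L$ the same lemma gives $W_L(k)=e^{-2sL}S^\circ W_0+o(1)$, and the unitary matrix
$S^\circ W_0$ does not have the eigenvalue $1$ because $a_V<\frac12$.
\end{proof}

\begin{lemma}\label{lemReg}
\begin{enumerate}
\item Let $\ell>0$, $p\ge0$, and $D_\pm u=0$ for $\tau\in I\coloneqq\pm[\ell/4,4\ell]$. For $\tau,\tau'\in\pm[\ell/2,2\ell]$,
\[
 |u(x,\tau)|+\ell^{1/4}\frac{|u(x,\tau)-u(x,\tau')|}{|\tau-\tau'|^{1/4}}
 \le C_p\,\ell^{-1/2}\sup_y\Big(1+\frac{d(x,y)}{1+\ell}\Big)^{-p}\|u(y,\cdot)\|_{L^2(I)} .
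\]
\item For $u\in\mathcal W$ and $\ell\ge L$,
\[
 \|1_{\pm\tau>2\ell}\,u\|_{\infty,2}\le C(L/\ell)\|1_{\pm\tau>\ell}\,u\|_{\infty,2}+C\|1_{\pm\tau>\ell}\,D_\pm u\|_{1,2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a smooth cutoff $\chi(\tau)$ with $|\chi'|\le C/\ell$ we have $\chi u=G_\pm(\chi D_\pm u+\chi'u)$. Part 2 follows from
\eqref{stat2} with $\Omega=0$. In part 1 denote the supremum by $\mathcal M$. For $\Omega\ge1/\ell$ we have
$\varsigma(\Omega)\ge1/(1+\ell)$ and $(1+\Omega)^{1/2}\varsigma(\Omega)\ge\Omega$. So \eqref{stat1} gives
$\|\mathsf P_\Omega(\chi u)(x,\cdot)\|_2\le C_p\mathcal M/(\ell\Omega)$. Also $\|\chi u(x,\cdot)\|_2\le\mathcal M$. Apply
Bernstein's inequality to the dyadic frequency pieces and sum.
\end{proof}

A \emph{cutoff of size} $\ell\in[1,L]$ is a smooth product $\chi=\chi_1(x)\chi_2(\tau)$ with values in $[0,1]$ and the
following properties. The function $\chi_1$ is even with $\chi_1'(L)=0$, and $\supp\chi_2$ is an interval. Both supports
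have measure $O(\ell)$, and derivatives of order $j\le2$ are $O(\ell^{-j})$. Multiplication by $\chi$ preserves
$\mathcal W$. Put $\eta_\chi\coloneqq\int_{\supp\chi_1}|V|$ if $0\in\supp\chi_2$, and $\eta_\chi\coloneqq0$ otherwise.

\begin{lemma}\label{lemHF}
Let $\chi,\tilde\chi$ be cutoffs of size $\ell$ with $\tilde\chi=1$ on $\supp\chi$, and let $E\coloneqq\supp\tilde\chi$.
If $\|1_Eu\|_{\infty,2}\le1$ and $\|1_EDu\|_{1,2}\le\eta\le1$, then $\|\tilde\chi\,\partial_xu\|_{2,2}\le C\ell^{1/2}$ and
\[
 \|\mathsf P_\Omega(\chi u)\|_{\infty,2}\le C(\ell\Omega)^{-1/2}+C(1+\Omega)^{-1/2}(\eta+\eta_\chi).
\]
\end{lemma}
\begin{proof}
Test $Du$ with $\tilde\chi^2u$ and take the real part. The boundary part of the quadratic form is bounded by
$C(|u(L,\tau)|^2+|u(-L,\tau)|^2)$. We obtain
\[
 \|\tilde\chi\,\partial_xu\|_{2,2}^2\le C\big(\|1_Eu\|_{2,2}^2+\|V\|_1+1+\eta\big)\le C\ell .
\]
Hence $[D,\chi]u=(\partial_\tau\chi-\partial_x^2\chi)u-2\,\partial_x\chi\,\partial_xu$ is $O(\ell^{-1/2})$ in $L^{2,2}$. So
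is $(\nu_+-\nu_-)\chi u$. Now apply \eqref{stat2} to
\[
 D_-(\chi u)=\chi Du+[D,\chi]u+1_{\tau>0}(\nu_+-\nu_--V)\chi u .
\]
If $\supp\chi$ lies in $\pm\tau>0$, use $D_\pm$ instead. The last term is then absent.
\end{proof}

\subsection{Scaling limits}

Let $\ell\to\infty$. We consider two cases: either $\ell/L\to0$ and $\Sigma\coloneqq\C$, or $\ell=L$ and
$\Sigma\coloneqq\{|\re\zeta|\le1\}$. We use the coordinates
\[
 \zeta=X+iT,\qquad x=\ell X,\qquad \tau=\ell T/(2\kappa).
\]
Let $\tilde u\coloneqq e^{-(\nu_+-\nu_-)\tau_+}u$, which replaces $\nu_\pm$ by $\kappa_L^2$ in the equation. The
exponential factor tends to $1$ in the first case and to $e^{-\pi\xi T_+/2}$ in the second. For
$\phi\in C_c^\infty(\R)$ put $u_\phi(x)\coloneqq\int\tilde u(x,\tau)\phi(T)\,dT$, and let $c_\phi^\pm(x)$ be its amplitudes
\eqref{amp} at $k=\kappa_L$. The row $e(x)$ of scattering solutions is defined in Appendix~\ref{app}.

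\begin{lemma}\label{lemScal}
Assume that $\|1_Eu\|_{\infty,2}=O(\ell^{1/2})$ and $\|1_EDu\|_{1,2}=o(\ell^{1/2})$ for every compact
$E\subset\Sigma\setminus\{0\}$. Along a subsequence,
\[
 \big(c_\phi^+(\ell X),c_\phi^-(-\ell X)\big)\to\int F(X+iT)\phi(T)\,dT,\qquad X\ne0,
\]
where $F$ is $\C^2$-valued and holomorphic for $X\ne0$ in the interior of $\Sigma$. It has weak boundary values in
$L^2_{\mathrm{loc}}$ with
\begin{equation}\label{jump}
 F(+0+iT)=\begin{cases}F(-0+iT),&T<0,\\ SF(-0+iT),&T>0,\end{cases}
 \qquad F(-1+iT)=W_0F(1+iT)\ \text{ if }\ell=L .
\end{equation}
The $L^2(dT)$-norm of $F(X+i\,\cdot)$ on an interval is at most $C$ times the upper limit of the corresponding norms of
$\tilde u$ for $x$ near $\pm\ell X$. Moreover, the following hold.
\begin{enumerate}
\item If $F=0$, then $u_\phi(\ell X)\to0$ uniformly for $X$ in any compact set $J$ with $J+i\supp\phi\subset\Sigma\setminus\{0\}$.
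\item If $\supp\phi\subset(0,\infty)$, then $u_\phi(x)\to e(x)\int F(+0+iT)\phi(T)\,dT$ for fixed $x$.
\item Let $\ell/L\to0$ and $Du=\delta_y\otimes\phi_0(T)$ with fixed $y$ and $\phi_0\in C_c^\infty(0,\infty)$. Then the
limit exists and part 2 holds as before, but for $T>0$ the jump is
$F(+0+iT)-SF(-0+iT)=\frac i{2\kappa}e(y)^*\phi_0(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\ell J$, with $J$ an interval as in part 1, $u_\phi$ is bounded and solves
\begin{equation}\label{ode}
 -u_\phi''-\kappa_L^2u_\phi+Vu_{\phi1_{T>0}}=\frac{2\kappa}\ell u_{\phi'}+h_\phi,\qquad \|h_\phi\|_{L^1(\ell J)}\to0 .
\end{equation}
So $u_\phi''$ is bounded in $L^1$ on unit intervals, and $u_\phi'$ and $c^\pm_\phi$ are bounded.

(i) Let $0\notin J$. Then $\int_{\ell J}|V|\to0$. By \eqref{ampODE}, up to a term that tends to zero in $L^1(\ell J)$,
\[
 (c_\phi^\pm)'=\pm\frac i\ell\big(c_{\phi'}^\pm+e^{\mp2i\kappa_Lx}c_{\phi'}^\mp\big).
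\]
Thus the functions $X\mapsto c_\phi^\pm(\ell X)$ are uniformly Lipschitz up to $o(1)$. A diagonal subsequence converges
uniformly on such $J$ for all $\phi$. The $L^2$-bound on the limits follows by averaging
$|u_\phi|^2=|c_\phi^+e^{i\kappa_Lx}+c_\phi^-e^{-i\kappa_Lx}|^2$ over one period. The oscillating term drops out by the
Riemann--Lebesgue lemma. Hence the limits satisfy $\partial_Xc^\pm=\mp i\,\partial_Tc^\pm$ as distributions, which says
that $F$ is holomorphic. For $\ell=L$ the function $u_\phi$ satisfies \eqref{bcW}. This gives the last condition in
\eqref{jump}.

(ii) Let $\supp\phi\subset(0,\infty)$. On $|x|\le\delta\ell$, \eqref{ode} is the Schr\"odinger equation with potential $V$
and energy $\kappa_L^2$, with a right-hand side of $L^1$-norm $O(\delta)+o(1)$. The fundamental solutions are uniformly
bounded. So $u_\phi$ and $u'_\phi$ differ there from an exact solution and its derivative by $O(\delta)+o(1)$, uniformly.
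That solution satisfies $o(\delta\ell)=(S+o(1))\,\iota(\delta\ell)$. Letting $L\to\infty$ and then $\delta\to0$ proves the
jump condition and parts 1 and 2. For $\supp\phi\subset(-\infty,0)$ the argument is the same with $V=0$. In part 3 the
right-hand side contains in addition $\delta_y\int\phi\phi_0+o(1)$, and we use \eqref{green}.
\end{proof}

By \eqref{jump}, $F$ and $SF$ are holomorphic continuations of each other across the positive imaginary axis, and
likewise at the other seams. Recall from \eqref{Scirc} that $S=e^{2\pi i\Theta}$, where $\Theta$ is Hermitian with
eigenvalues $-\frac\xi2\pm\vartheta$. We define $\zeta^\Theta$ with $\arg\zeta\in(-\frac{3\pi}2,\frac\pi2]$. Then
$\zeta^{-\Theta}F$ has no jump on the imaginary axis. From now on $\alpha$ is a real number with
\begin{equation}\label{alpha}
 |\alpha+\tfrac\xi2|<\tfrac12-\vartheta .
\end{equation}

\begin{lemma}\label{lemLiou}
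Let $F$ be holomorphic and satisfy \eqref{jump}. Then $F=0$ in each of the following cases.
\begin{enumerate}
\item $\Sigma=\C$ and $|F(\zeta)|\le C|\zeta|^{\alpha-1/2}$ for all $\zeta$.
\item $\Sigma$ is the strip, this bound holds near $0$, and $e^{\pi\xi T_+/2}F\in L^2(\Sigma\cap\{|T|>1\})$.
\end{enumerate}
The analogous statement for $D^*$ holds with $-\alpha$ in place of $\alpha$.
\end{lemma}
\begin{proof}
1. In an eigenbasis of $\Theta$ the components of $\zeta^{-\Theta}F$ are holomorphic in $\C\setminus\{0\}$ and bounded
by $C|\zeta|^{\alpha-1/2+\xi/2\mp\vartheta}$. By \eqref{alpha} these exponents lie in $(-1,0)$. So the singularity at $0$
is removable, and Liouville's theorem gives $F=0$.

2. As in part 1, $\zeta^{-\Theta}F$ is regular at $0$, so $|F|\le C|\zeta|^{-\xi/2-\vartheta}$ there. For $T>0$ continue
$F$ from $0<X<1$ across the seams. The continuation satisfies $F(\zeta+2)=(SW_0)^{-1}F(\zeta)$. It is therefore a series
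in $e^{i\eps\zeta}$, where $\eps$ runs through the zeros of $\det(1-e^{2i\eps}SW_0)$. The $L^2$-condition allows only
$\eps>\pi\xi/2$, that is, $\eps\ge\pi(\frac12+\frac\xi2-a_V)$ by Lemma~\ref{lemEV}. In the same way only
$\eps\le\pi(a_0-\frac12)$ occur for $T<0$.

All matrices in \eqref{jump} are unitary. Hence $\ln|F|$ is a single-valued subharmonic function of
$w=e^{i\pi\zeta}\in\C\setminus\{0,1\}$. We have shown that $|F|$ is $O(|w|^{p_0})$ at $0$, $O(|w-1|^{p_1})$ at $1$, and
$O(|w|^{p_\infty})$ at $\infty$, where
\[
 p_0=\tfrac12+\tfrac\xi2-a_V,\qquad p_1=-\tfrac\xi2-\vartheta,\qquad p_\infty=a_0-\tfrac12 .
\]
The function $\ln|F|-p_0\ln|w|-p_1\ln|w-1|$ is bounded above near $0$ and $1$, so it is subharmonic on $\C$. It tends to
$-\infty$ at infinity, because $p_0+p_1-p_\infty=1-a_0-a_V-\vartheta>0$. By the maximum principle $F=0$.

For $D^*$ the jump $S$ occurs for $T<0$, so $\Theta$ is replaced by $-\Theta$. The exponents become
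$p_0=\frac12-a_0$, $p_1=\frac\xi2-\vartheta$ and $p_\infty=-\frac12+\frac\xi2+a_V$. The value of $p_0+p_1-p_\infty$ is
unchanged.
\end{proof}

\begin{lemma}\label{lemHalf}
Let $V_0\in L^1(\R)$ be real, and let $u$ solve $(\pm\partial_\tau-\partial_x^2+V_0-\nu)u=0$ on $\R^2$. Assume that
$\sup_{|x|\le\ell}\|u(x,\cdot)\|_{L^2(-\ell,\ell)}$ grows at most polynomially in $\ell$. If $u$ vanishes for $\tau<\tau_0$
or for $\tau>\tau_0$, then $u=0$.
\end{lemma}
\begin{proof}
For $p$ in a suitable half-plane, $\int e^{-p\tau}u(x,\tau)\,d\tau$ is a polynomially bounded solution of the
Schr\"odinger equation at energy $\nu\mp p$. For non-real $p$ every non-zero solution grows exponentially at one end.
So the Laplace transform of $u$ vanishes.
\end{proof}

\subsection{Weighted bound}

Let $r(x,\tau)\coloneqq\min\{L,\max\{1,|x|,|\tau|\}\}$. For $\ell=1,2,4,\ldots\le L$ put
$\A_\ell\coloneqq\{\ell\le r<2\ell\}$, and let
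\[
 \|u\|_\alpha\coloneqq\max_\ell\ell^{-\alpha}\|1_{\A_\ell}u\|_{\infty,2},\qquad
 \|h\|_\alpha'\coloneqq\max_\ell\ell^{-\alpha}\|1_{\A_\ell}h\|_{1,2}.
\]
Consider a sequence $u\in\mathcal W$, indexed by $L$, with
\begin{equation}\label{null}
 \|u\|_\alpha\le C,\qquad\|Du\|_\alpha'\to0 .
\end{equation}
As in \eqref{ode}, the averages $\int u(x,\tau)\phi(\tau)\,d\tau$ are locally bounded in $C^1$. Along a subsequence they
converge locally uniformly to those of a \emph{local limit} $u^\infty$. It satisfies
\begin{equation}\label{micro}
 (\partial_\tau-\partial_x^2+1_{\tau>0}V-\nu)u^\infty=0\ \text{ on }\R^2,\qquad
 \|1_{\A_\ell}u^\infty\|_{\infty,2}\le C\ell^\alpha\ \text{ for all }\ell,
\end{equation}
where now $L=\infty$ in the definition of $\A_\ell$. By Lemma~\ref{lemHF}, $\partial_xu^\infty\in L^2_{\mathrm{loc}}$.

\begin{proposition}\label{propC}
If \eqref{null} holds and $u\to0$ in the sense of distributions on $\{\tau<0\}$, then $\|u\|_\alpha\to0$. The same is true
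for $D^*$ and $-\alpha$.
\end{proposition}
\begin{proof}
Suppose that $\ell^{-\alpha}\|1_{\A_\ell}u\|_{\infty,2}\ge c$ along a subsequence, with $\ell$ depending on $L$. We may
assume that one of the following cases occurs.

(i) $\ell$ is constant. A local limit vanishes for $\tau<0$. It therefore solves the equation with potential $V$ at all
times, and it is zero by Lemma~\ref{lemHalf}. Take a fixed cutoff $\chi$ that equals $1$ on $\A_\ell$. By
Lemma~\ref{lemHF}, $\|\mathsf P_\Omega(\chi u)\|_{\infty,2}\le C\Omega^{-1/2}$. For each frequency, the Fourier transform of
$\chi u(x,\cdot)$ tends to zero uniformly in $x$. By dominated convergence
$\|(1-\mathsf P_\Omega)(\chi u)\|_{\infty,2}\to0$ for each $\Omega$. Hence $\|\chi u\|_{\infty,2}\to0$, a contradiction.

(ii) $\ell\to\infty$ and $\ell/L\to0$. Apply Lemma~\ref{lemScal} to $\ell^{1/2-\alpha}u$. The $L^2$-bounds and the mean
value property give $|F(\zeta)|\le C|\zeta|^{\alpha-1/2}$. So $F=0$ by Lemma~\ref{lemLiou}. Cover $\A_\ell$ by the sets
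$\{\chi=1\}$ of three cutoffs of size $\ell$, supported in $\tau>c\ell$, in $\tau<-c\ell$ and in $|x|>c\ell$. In each case
$\eta_\chi\to0$. Lemma~\ref{lemHF} with $\Omega=K/\ell$ gives
\[
 \ell^{-\alpha}\|\mathsf P_{K/\ell}(\chi u)\|_{\infty,2}\le CK^{-1/2}+o(1).
\]
The frequencies below $K/\ell$ contribute $o(1)$ as in (i), by part 1 of Lemma~\ref{lemScal}. This is again a
contradiction.

(iii) $\ell\ge cL$. Rescale by $L$. The limit $F$ satisfies the hypotheses of part 2 of Lemma~\ref{lemLiou}, so $F=0$.
The argument of (ii) shows that $L^{-\alpha}\|1_{\A_\ell}1_{|\tau|\le KL}\,u\|_{\infty,2}\to0$ for every $K$. By part 2 of
Lemma~\ref{lemReg} the region $|\tau|>KL$ contributes at most $C/K+o(1)$.
\end{proof}

It remains to exclude non-zero local limits. This is where positivity enters.

\begin{proposition}\label{propG}
Let $V$ be admissible and let $\alpha$ satisfy \eqref{alpha}. For large $L$ we have $\det M\ne0$ and
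\begin{equation}\label{Gbound}
 \|1_{\A_\ell}\,G\,1_{\A_{\ell'}}\|_{L^{1,2}\to L^{\infty,2}}\le C(\ell/\ell')^\alpha\qquad\text{for all }\ell,\ell' .
\end{equation}
\end{proposition}
\begin{proof}
In (i)--(iii) we take Dirichlet boundary conditions and real eigenfunctions.

(i) \emph{Positivity.} The $N$-fermion Hamiltonian is equivalent to a Schr\"odinger operator on the chamber
$x_1<\dots<x_N$ with Dirichlet conditions. Its ground state is simple, so it has a fixed sign there. For $V=0$ it is a
determinant of sines and has no zeros in the chamber. Hence $\det M\ne0$. The heat semigroup of the chamber preserves
positivity. So for fixed $\tau<0$ the function
\[
 \det\big(\psi_l(\tau)(x_i)\big)\det\big(\varphi_j(\tau)(x_i)\big)/\det M
\]
is a probability density on the chamber. For real $\phi\in C_c(\R)$, Andr\'eief's identity shows that the expectation of
$\exp(s\sum_i\phi(x_i))$ is $\det(\psi_l(\tau),e^{s\phi}\varphi_j(\tau))/\det M$. Its logarithm is convex in $s$. The second
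derivative at $s=0$ gives, with $Q=Q(\tau,\tau)$,
\begin{equation}\label{var}
 \iint\phi(x)Q(x,y)Q(y,x)\phi(y)\,dx\,dy\le\int\phi(x)^2Q(x,x)\,dx .
\end{equation}

(ii) Let $\mathfrak m$ be the smallest constant for which \eqref{Gbound} holds at a given $L$, and suppose that
$\mathfrak m\to\infty$ along a subsequence. We show that $G/\mathfrak m\to0$ as a distribution on the quadrant
$\tau,\tau'<0$. By \eqref{stat2} it suffices to consider $v_-/\mathfrak m$.

Apply part 1 of Lemma~\ref{lemReg} in both variables. It shows that $v_-/\mathfrak m$ is locally bounded, with
polynomial growth as $|x|,|x'|\to\infty$ and $\tau,\tau'\to-\infty$. This kernel solves free heat equations in both
pairs of variables. So a subsequence converges locally uniformly to a real kernel $\hat v$, which solves the limiting
equations and is real analytic in $x$.

Fix $\tau=\tau'<0$ and suppress the times. By \eqref{vpm}, $Q=v_-+P$, and $|P(x,y)|\le N/L$. Divide \eqref{var} by
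$\mathfrak m^2$. In the limit, the continuous symmetric kernel $-\hat v(x,y)\hat v(y,x)$ is positive semidefinite. Its
diagonal is $-\hat v(x,x)^2\le0$. Hence
\[
 \hat v(x,y)\,\hat v(y,x)=0\qquad\text{for all }x,y .
\]
Suppose that $\hat v(x_0,y_0)\ne0$. For $y$ near $y_0$ the function $\hat v(\cdot,y)$ then has isolated zeros, so
$\hat v(y,x)=0$ for all $x$. Analyticity in the first variable gives $\hat v=0$, a contradiction.

Thus $\hat v$ vanishes at equal times. The restriction of $\hat v(\cdot\,;x',\tau')$ to $\tau<\tau'$, extended by zero,
solves the free equation on $\R^2$. It vanishes by Lemma~\ref{lemHalf}. The same argument in the second variable covers
$\tau'<\tau$. So $\hat v=0$.

(iii) Let $h_0$ be a test function supported in $\tau<0$. By duality and the definition of $\mathfrak m$, the sequence
$G^*h_0/\mathfrak m$ satisfies \eqref{null} for $D^*$ and $-\alpha$. By (ii) and Proposition~\ref{propC},
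$\|G^*h_0\|_{-\alpha}/\mathfrak m\to0$. Now choose $h$, supported in a single $\A_{\ell'}$, with $\|h\|_\alpha'=1$ and
$\|Gh\|_\alpha\ge\mathfrak m/2$. Then $u\coloneqq Gh/\mathfrak m$ satisfies \eqref{null}, and
\[
 |(h_0,u)|\le\|G^*h_0\|_{-\alpha}/\mathfrak m\to0 .
\]
Proposition~\ref{propC} gives $\|u\|_\alpha\to0$, a contradiction. This proves \eqref{Gbound} for Dirichlet conditions.

(iv) \emph{Every solution of \eqref{micro} with $\partial_xu^\infty\in L^2_{\mathrm{loc}}$ vanishes.} Choose
$\alpha'\in(\alpha,\alpha+1)$ satisfying \eqref{alpha}. Consider the Dirichlet problem with the fixed potential $V$ and
$L=\pi(N+\frac12)/(2\kappa)$, so that $\nu_\pm=\nu+O(1/L)$. Let $\chi$ be a cutoff of size $L$ that equals $1$ for
$r\le L/4$ and vanishes for $r\ge L/2$. The first estimate of Lemma~\ref{lemHF} controls $[D,\chi]u^\infty$, and we obtain
$\|1_{\A_{\ell'}}D(\chi u^\infty)\|_{1,2}\le C\ell'^{\,1+\alpha}/L$. By \eqref{Gbound} with $\alpha'$, for fixed $\ell$,
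\[
 \|1_{\A_\ell}u^\infty\|_{\infty,2}\le C\sum_{\ell'\le L}(\ell/\ell')^{\alpha'}\ell'^{\,1+\alpha}/L
 \le C\ell^{\alpha'}L^{\alpha-\alpha'}\to0 .
\]

(v) Now take general boundary conditions. By (iv) every local limit of a sequence \eqref{null} is zero, so
$\|u\|_\alpha\to0$ by Proposition~\ref{propC}. Therefore $\|u\|_\alpha\le C\|Du\|_\alpha'$ for all $u\in\mathcal W$ and large
$L$. In particular $D$ is injective. Lemma~\ref{lemRep} gives $\det M\ne0$, and \eqref{Gbound} follows.
\end{proof}

\section{Asymptotics of the overlap}\label{secO}

We can now evaluate the integrand in \eqref{deriv}.

\begin{lemma}\label{lemv}
Let $V$ be admissible.
\begin{enumerate}
\item For $x\in\Lambda_L$ and $\tau>0$ we have $|v_+(x,\tau;x,\tau)|\le C\min\{\tau^{-3/4},\tau^{-1},L\tau^{-2}\}$.
\item If $x$ is fixed, $\tau\to\infty$ and $\tau/L\to0$, then
$\tau\,v_+(x,\tau;x,\tau)\to-\dfrac1{4\pi\kappa}\,e(x)\,\Theta\,e(x)^*$.
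\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\ell>0$ and $I\coloneqq[\ell/4,4\ell]$. Denote by $n(y,y')$ the norm of the operator on $L^2(I)$ with kernel
$v_+(y,\cdot\,;y',\cdot)$. On $\{y\}\times I$ the function $r$ is comparable to $\min\{L,\max\{1,|y|,\ell\}\}$. So
\eqref{Gbound} and \eqref{stat2} give
\begin{equation}\label{nbound}
 n(y,y')\le C\Big(1+\frac{d(y,y')}{1+\ell}\Big)^{|\alpha|}.
\end{equation}
For $\ell\ge8L$, part 2 of Lemma~\ref{lemReg} improves this by a factor $L/\ell$.

For $\ell\le1$ it improves by a factor $\ell^{1/4}$. To see this, let $h=\delta_{y'}\otimes\phi$ with $\phi$ a unit vector
in $L^2(I)$. Let $u$ be $Gh$ divided by the right-hand side of \eqref{nbound}, and let $\chi$ be a cutoff of size $1$ that
equals $1$ on $\{y\}\times[0,4]$. For $\Omega\ge1$, Lemma~\ref{lemHF} bounds the high frequencies of $\chi u(y,\cdot)$ by
$C\Omega^{-1/2}$ in $L^2$. The low frequencies are bounded by $C\Omega^{1/2}$ in $L^\infty$. The choice
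$\Omega=\ell^{-1/2}$ gives $\|u(y,\cdot)\|_{L^2(I)}\le C\ell^{1/4}$. For $G_+h$ use \eqref{stat2} in the same way.

Now apply part 1 of Lemma~\ref{lemReg} with $p=|\alpha|$ in both variables. This proves the claim. It also shows that,
for $\ell\ge1$, the functions $\ell\,v_+(x,\ell T/2\kappa;x,\ell T'/2\kappa)$ are locally bounded and equicontinuous in
$T,T'>0$.

2. Let $\ell\to\infty$ with $\ell/L\to0$, and take $h=\delta_x\otimes\phi_0(T)$ with $\phi_0\in C_c^\infty(0,\infty)$. Put
$z\coloneqq\frac i{2\kappa}e(x)^*\in\C^2$. By \eqref{Gbound}, part 3 of Lemma~\ref{lemScal} applies to $Gh$, and every limit
$F$ is $O(|\zeta|^{\alpha-1/2})$ at $0$ and at $\infty$. The Cauchy integral
\[
 F(\zeta)=\frac1{2\pi}\int_0^\infty\frac{\zeta^\Theta(iT')^{-\Theta}}{\zeta-iT'}\,z\,\phi_0(T')\,dT'
\]
has the required jump, and it obeys these bounds by \eqref{alpha}. By Lemma~\ref{lemLiou} it is the only such function.

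The same reasoning applies to $G_+h$, with \eqref{stat2} in place of \eqref{Gbound} and with the jump matrix $S$ on the
whole imaginary axis. Its limit $F_+$ is $O(|\zeta|^{-1/2})$ at $0$ and at $\infty$. Gluing $F_+$ on the right to $SF_+$
on the left shows that, for $X>0$, $F_+$ is the above integral with $\Theta$ replaced by $0$. Thus
\[
 (F_+-F)(+0+iT)=\int_0^\infty\frac{1-(T/T')^\Theta}{2\pi i\,(T-T')}\,z\,\phi_0(T')\,dT' .
\]
Since $d\tau'=\ell\,dT'/(2\kappa)$, part 2 of Lemma~\ref{lemScal} gives
\[
 \ell\,v_+\Big(x,\frac{\ell T}{2\kappa};x,\frac{\ell T'}{2\kappa}\Big)\to e(x)\,\frac{1-(T/T')^\Theta}{2\pi(T-T')}\,e(x)^*
\]
in the sense of distributions in $T,T'>0$. By equicontinuity the convergence is locally uniform. Take $T=T'=1$ and
$\ell=2\kappa\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmO}]
Along any subsequence as in Section~\ref{secS}, condition \eqref{gap} makes $V$ admissible. Let $V_g$, $0\le g\le1$, be a
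path from $0$ to $V$ as in Lemma~\ref{lemGeo}. It is compact in $L^1(\R)$. Hence, for large $L$ and all $g$, both gaps are
open and $\det M\ne0$, and the bound in part 1 of Lemma~\ref{lemv} is uniform in $g$.

By that lemma, $(\ln L)^{-1}\int_0^\infty v_+(x,\tau;x,\tau)\,d\tau$ is uniformly bounded and converges pointwise to
$-(4\pi\kappa)^{-1}e(x)\Theta e(x)^*$. Integrate \eqref{deriv} over $g$, starting from $|\det M|=1$ at $g=0$. Dominated
convergence and \eqref{Sdot} give
\[
 \lim\frac{\ln|\det M|^2}{\ln L}=\frac1{2\pi\kappa}\int_0^1\tr\Big(\Theta\int_\R e^*\dot V_g\,e\,dx\Big)dg
 =\frac i\pi\int_0^1\tr(\Theta\dot SS^{-1})\,dg .
\]
Since $S=e^{2\pi i\Theta}$ commutes with $\Theta$, we have $\tr(\Theta\dot SS^{-1})=2\pi i\tr(\Theta\dot\Theta)$. Also
$\Theta=0$ for $g=0$. The limit is therefore $-\tr\Theta^2=-\frac12\xi^2-2\vartheta^2$.
\end{proof}

\appendix
\section{Scattering theory}\label{app}

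We collect standard facts for real $V\in L^1(\R)$, see \cite{DT}, \cite[Ch.~5]{Yaf} and \cite[App.~A]{OS}. Let
$\im k\ge0$ and $k\ne0$. The Jost solutions of $-u''+Vu=k^2u$ are $J_\pm(x)=e^{\pm ikx}m_\pm(x)$, where $m_\pm(x)\to1$ as
$x\to\pm\infty$ and $|m_\pm|\le e^{\|V\|_1/|k|}$. The transmission and reflection coefficients are given by
\begin{equation}\label{jost}
 \frac1t=1-\frac1{2ik}\int Vm_\pm,\qquad
 \frac{r_{1,2}}t=\frac1{2ik}\int e^{\mp2ikx}Vm_\mp\,dx,\qquad
 S\coloneqq\begin{pmatrix}t&r_1\\r_2&t\end{pmatrix}.
\end{equation}
For $r_{1,2}$ either $k$ is real or $V$ has compact support. The function $1/t$ is continuous in $(V,k)$, tends to $1$ as
$|k|\to\infty$, and vanishes only if $k^2$ is a negative eigenvalue. The kernel of $(-d^2/dx^2+V-k^2)^{-1}$ is
\begin{equation}\label{Rline}
 R(x,y)=\frac{it}{2k}J_+(\max\{x,y\})\,J_-(\min\{x,y\}).
\end{equation}
By the Jost--Pais formula $1/t$ is the perturbation determinant. Hence
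\begin{equation}\label{tssf}
 \ln\frac1{t(k)}=\int_\R\frac{\xi(\lambda)}{\lambda-k^2}\,d\lambda,\qquad
 \frac d{dg}\ln\frac1{t(k)}=\int_\R\dot V_g(x)R(x,x)\,dx ,
\end{equation}
the latter along $C^1$ paths of potentials. For $k=\kappa>0$ the matrix $S$ is unitary and $t=|t|e^{-i\pi\xi}$. The number
$\xi=\xi(\nu)$ depends smoothly on $V$ and vanishes for $V=0$. With $\rho\coloneqq r_1e^{i\pi\xi}$ we have
$|t|^2=1-|\rho|^2>0$ and
\begin{equation}\label{Scirc}
 S=e^{-i\pi\xi}S^\circ=e^{2\pi i\Theta},\qquad
 S^\circ=S^\circ(\rho)\coloneqq\begin{pmatrix}|t|&\rho\\-\bar\rho&|t|\end{pmatrix},\qquad
 \Theta\coloneqq-\frac\xi2+\frac{\ln S^\circ}{2\pi i}.
\end{equation}
The eigenvalues $e^{\pm2\pi i\vartheta}$ of $S^\circ$ lie in the right half-plane, and $\ln$ is the principal branch. So
$\Theta$ depends smoothly on $V$.

The amplitudes of a function $u$ at wave number $k$ are
\begin{equation}\label{amp}
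 c^\pm(x)\coloneqq\tfrac12e^{\mp ikx}\big(u(x)\pm u'(x)/(ik)\big).
\end{equation}
Thus $u=c^+e^{ikx}+c^-e^{-ikx}$, and
\begin{equation}\label{ampODE}
 (c^\pm)'=\pm\frac{e^{\mp ikx}}{2ik}\,(u''+k^2u).
\end{equation}
For $x>0$ the outgoing and incoming amplitudes are
\begin{equation}\label{oi}
 o(x)\coloneqq\binom{c^+(x)}{c^-(-x)},\qquad \iota(x)\coloneqq\binom{c^+(-x)}{c^-(x)}.
\end{equation}
Solutions at $k=\kappa$ satisfy $o(\infty)=S\iota(\infty)$. Let $e=(e_1,e_2)$ be the row of those solutions whose
$o(\infty)$ are the two unit vectors.

\begin{lemma}
If $-u''+Vu-\kappa^2u=h$ with a finite measure $h$, then
\begin{equation}\label{green}
 o(\infty)-S\iota(\infty)=\frac i{2\kappa}\int e(x)^*h(dx).
\end{equation}
Along a $C^1$ path of potentials,
\begin{equation}\label{Sdot}
 \int e(x)^*\dot V(x)\,e(x)\,dx=2i\kappa\,\dot SS^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The Wronskian $\bar e_ju'-\bar e_j'u$ has derivative $-\bar e_jh$. In terms of amplitudes, its increment over $\R$ is
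$2i\kappa$ times the $j$-th component of $o(\infty)-S\iota(\infty)$. This is \eqref{green}. Next differentiate the solution
$u=eS\iota$ with fixed incoming amplitude $\iota$. Its derivative has the source $h=-\dot Vu$, no incoming part, and the
outgoing amplitude $\dot S\iota$. So \eqref{Sdot} follows from \eqref{green}.
\end{proof}

\end{document}
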